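# Minimising variables, genus and width of conjunctive regular path queries

Claude

*Autonomous unpublished manuscript*

## 1. Problem and results

A conjunctive regular path query (CRPQ) is a conjunction of atoms $x\xrightarrow{L}y$, with $L$ a regular language. A UCRPQ is a finite union of CRPQs. All queries here are one-way, that is, they use no inverse letters.

We settle the **variable-minimisation problem**: can one decide whether a query is equivalent to one with at most $k$ variables? The same method decides whether a query is equivalent to a planar one. The source paper [FM] considers neither problem.

The *graph* of a CRPQ has the variables as vertices, and joins distinct variables that share an atom. For a graph class $\mathcal C$, a *$\mathcal C$-union* is a UCRPQ whose disjuncts have their graphs in $\mathcal C$. Writing $\sqsubseteq$ for containment, we study two problems.

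- $\mathrm{Eq}(\mathcal C)$: is a given UCRPQ equivalent to a $\mathcal C$-union?
- $\mathrm{Sandwich}(\mathcal C)$: given UCRPQs $\Gamma_1,\Gamma_2$, is there a $\mathcal C$-union $\Delta$ with $\Gamma_1\sqsubseteq\Delta\sqsubseteq\Gamma_2$?

The first is the case $\Gamma_1=\Gamma_2$ of the second.

### Best previous results

For ordinary conjunctive queries, minimisation amounts to computing the core [CM]. For path queries the following was known.

- **Tree-width 1** is ExpSpace-complete: Barceló, Romero and Vardi [BRV] for two-way queries, Figueira and Morvan [FM] for one-way queries.
- **Tree-width or path-width $k$**, for fixed $k\ge2$, is ExpSpace-hard and in 2ExpSpace [FM]. Feier, Gogacz and Murlak [FGM] later improved the associated evaluation algorithm.
- **Minimising the number of atoms** is ExpSpace-complete for UCRPQs and in 2ExpSpace for CRPQs, by Figueira, Morvan and Romero [FMR].

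The paper [FMR] raises variable minimisation, gives an ExpSpace lower bound, and leaves decidability open. Its upper bounds do not apply, because $k$ variables can carry arbitrarily many atoms.

I quote the literature from memory. I know of no later solution, and of no decidability result for a proper minor-closed class of unbounded tree-width.

### New results

**Theorem 1 (variables).** Let a UCRPQ $\Gamma$ and a number $k$ in unary be given.

1. Deciding whether $\Gamma$ is equivalent to a union of CRPQs with at most $k$ variables each is ExpSpace-complete.
2. Deciding whether $\Gamma$ is equivalent to a single CRPQ with at most $k$ variables is in 2ExpSpace, and is ExpSpace-hard.

Part 1 follows from a general reduction to a graph problem $\mathrm{Route}(\mathcal C)$, defined in Section 3, which involves no automata.

**Theorem 2 (transfer).** Let $\mathcal C$ be any minor-closed class. Then $\mathrm{Sandwich}(\mathcal C)$ is decidable in exponential space with polynomial-size calls to an oracle for $\mathrm{Route}(\mathcal C)$, by an algorithm independent of $\mathcal C$. Conversely, $\mathrm{Route}(\mathcal C)$ reduces to $\mathrm{Sandwich}(\mathcal C)$ in polynomial time.

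**Theorem 3.** $\mathrm{Eq}(\mathcal C)$ and $\mathrm{Sandwich}(\mathcal C)$ are in ExpSpace for the following classes, where $k$ and $a$ may be part of the input:

- (a) graphs of orientable genus at most $k$, in particular planar graphs;
- (b) graphs of tree-width at most $k$, and graphs of path-width at most $k$;
- (c) any fixed minor-closed class that excludes a planar graph;
- (d) graphs that belong to one of these classes after deleting at most $a$ vertices.

Both problems are ExpSpace-hard for every minor-closed class that contains $K_2$ and is not the class of all graphs.

Item (c) includes outerplanarity and any fixed tree-depth. Item (d) includes vertex cover number and feedback vertex number. As a by-product, (b) closes the complexity gap of [FM] for one-way queries.

### Method

The key idea of [FM] is to *refine* an atom into a chain of sublanguages of its automaton, lay the chain out in a graph of the desired shape, and *condense* parts of it. There, a tree decomposition determines what to condense.

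We condense without a decomposition. We first slide every variable forward to one of linearly many points of an expansion of $\Gamma_1$. Each chain then passes through only polynomially many strongly connected classes of (point, state) pairs. Inside a class the order of visits is irrelevant, so only an undirected connectivity requirement remains. This gives a small certificate even when the equivalent query is large.

## 2. Preliminaries

A *database* is a finite directed multigraph with edges labelled in an alphabet $A$, together with a tuple of output vertices. A CRPQ has a finite set of variables, an output tuple of variables (repetitions allowed), and atoms whose languages are given by NFAs without $\varepsilon$-transitions.

A *match* maps variables to vertices, respecting outputs, and supplies for each atom $x\xrightarrow{L}y$ a directed walk from the image of $x$ to that of $y$ with label in $L$. A database satisfies a union if some disjunct has a match. The empty union is allowed.

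An *expansion* $\zeta$ of a CRPQ is the database obtained by choosing a word in the language of each atom. If the word is empty, we identify the two variables. Otherwise we insert a fresh path spelling it, called a *track*. Images of variables are *main* vertices. The other vertices are *inner*, and have in-degree and out-degree one.

Let $G(\zeta)$ be the simple undirected graph on the main vertices in which the ends of each track are adjacent, if distinct. We use these standard facts freely.

- A database satisfies $\gamma$ iff some expansion of $\gamma$ maps homomorphically to it.
- Hence $\Gamma\sqsubseteq\Delta$ iff every expansion of a disjunct of $\Gamma$ satisfies $\Delta$.
- $G(\zeta)$ is a minor of the graph of the expanded query.
- A walk between main vertices is a concatenation of tracks.

We also use three published results.

**Fact A** ([FM, §3], from [Fig]). Containment $\Gamma\sqsubseteq\Delta$ is decidable in space polynomial in $\|\Gamma\|+\|\Delta\|^{n+1}$, where $n$ is the largest number of atoms in a disjunct of $\Delta$.

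**Fact B** ([Fig, Lemma 8], as stated in [FM, §9]). Containment of the Boolean query $x\xrightarrow{K}y$ in the Boolean query $\bigwedge_j u\xrightarrow{L_j}v$ is ExpSpace-hard.

**Fact C** ([DM]). A *graph group* is given by finitely many generators and relations saying that specified pairs commute. Solvability of an equation with constants in a graph group is decidable in ExpSpace, with the presentation part of the input.

### Notation

Fix $\Gamma_1,\Gamma_2$ of total size $N$. Let $Q$ be the disjoint union of the state sets of the NFAs in $\Gamma_2$. Let $L_{pq}$ be the set of words with a run from $p$ to $q$. Then
$$\varepsilon\in L_{pp},\qquad L_{pq}L_{qr}\subseteq L_{pr}.\tag{1}$$

For $w\neq\varepsilon$, put $\tau(w)=\{(p,q):w\in L_{pq}\}$. Let $\tau(\varepsilon)=1$ be a freshly adjoined identity. Thus $\tau$ is a morphism into a monoid with at most $2^{N^2}+1$ elements. Write $[w]=\tau^{-1}(\tau(w))$.

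A *basic language* is either some $L_{pq}$ or a concatenation of at most $N+1$ fibres of $\tau$. It has a description of polynomial length, from which an NFA of exponential size can be built.

## 3. Proof of the transfer theorem

### 3.1 Routing

A *routing instance* consists of:

- finite sets $T$ of *terminals* and $B$ of *sites*, and a map $h_0:T\to B$;
- a set $E$ of *required edges* between distinct terminals;
- *demands* $(s,t,S)$, where $s,t\in T$ and $h_0(s),h_0(t)\in S\subseteq B$.

A *solution* is an undirected graph $G$ containing $(T,E)$, together with a map $h:V(G)\to B$ extending $h_0$, such that for every demand $(s,t,S)$ the vertices $s,t$ are connected in $G[h^{-1}(S)]$.

The complete graph on $T$ is always a solution. The problem $\mathrm{Route}(\mathcal C)$ asks whether there is a solution with $G\in\mathcal C$.

### 3.2 Schemes

A *scheme* consists of:

- a CRPQ $\beta\sqsubseteq\Gamma_2$ with basic languages, on a variable set $T$;
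- a finite set $B$ and a map $h_0:T\to B$;
- a preorder $\preceq$ on $B\times Q$, whose associated equivalence we write $\sim$;
- a division of the atoms of $\beta$ into *rigid* and *flexible* ones, where each flexible atom has the form $s\xrightarrow{L_{pq}}t$ with $(h_0(s),p)\sim(h_0(t),q)$.

Its *routing instance* has terminals $T$, sites $B$ and map $h_0$. Each rigid atom with distinct ends gives a required edge. Each flexible atom $s\xrightarrow{L_{pq}}t$ gives the demand $(s,t,S)$, where
$$S=\{b\in B:(b,r)\sim(h_0(s),p)\text{ for some }r\in Q\}.$$
The scheme is *routable* if this instance has a solution in $\mathcal C$.

Its *test query* $\theta$ has variable set $B$, and its output is the $h_0$-image of the output of $\beta$. Its atoms are the $h_0$-images of the atoms of $\beta$, together with
$$b\xrightarrow{L_{pq}}c\qquad\text{for all }(b,p)\preceq(c,q).$$

A scheme is *small* if $|B|\le3N$ and $\beta$ has at most $26N^6$ variables and at most $26N^6$ atoms.

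**Lemma 4 (refinement).** For every routable scheme there is a CRPQ $\alpha$, with graph in $\mathcal C$, such that $\theta\sqsubseteq\alpha\sqsubseteq\Gamma_2$.

*Proof.* Let $(G,h)$ be a solution in $\mathcal C$. For each flexible atom $s\xrightarrow{L_{pq}}t$ with $s\ne t$, take a path $s=y_0,\dots,y_m=t$ meeting its demand. By the definition of $S$, we can choose states $q_0=p,q_1,\dots,q_m=q$ such that all pairs $(h(y_j),q_j)$ are $\sim$-equivalent. Replace the atom by
$$\bigwedge_{j<m} y_j\xrightarrow{L_{q_jq_{j+1}}}y_{j+1}.$$

Call the resulting query $\alpha$. Its graph is a subgraph of $G$, and $\alpha\sqsubseteq\beta\sqsubseteq\Gamma_2$ by (1). The map $h$ sends every atom of $\alpha$ to an atom of $\theta$ and respects outputs. Hence $\theta\sqsubseteq\alpha$. ∎

**Lemma 5 (condensation).** Let $\delta\sqsubseteq\Gamma_2$ be a CRPQ with graph in $\mathcal C$. If an expansion $\xi$ of $\Gamma_1$ satisfies $\delta$, then $\xi$ satisfies the test query of a small routable scheme.

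*Proof.* Take an expansion $\zeta$ of $\delta$ and a homomorphism $g:\zeta\to\xi$. Put $G=G(\zeta)$, which lies in $\mathcal C$. Since $\delta\sqsubseteq\Gamma_2$, some disjunct $\gamma$ of $\Gamma_2$ has a match $\mu$ in $\zeta$. Fix accepting runs along its walks.

*Step 1: a small query contained in $\gamma$.* Call a track of $\zeta$ *special* if one of its inner vertices lies in $\operatorname{im}\mu$, the set of images of variables. Let $T_0$ consist of the main vertices in $\operatorname{im}\mu$ and the ends of the special tracks. Then $|T_0|\le2N$, and $T_0$ contains the output vertices.

Let $\beta_0$ have variables $T_0$, the output tuple of $\zeta$, and the following atoms.

- (i) For each special track from $s$ to $t$, cut by $\operatorname{im}\mu$ into factors $w_0,\dots,w_r$, the atom $s\xrightarrow{[w_0]\cdots[w_r]}t$. Here $r\le N$.
- (ii) Every atom $s\xrightarrow{L_{pq}}t$ with $s,t\in T_0$ that holds in $\zeta$.

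We claim that $\beta_0\sqsubseteq\gamma$. Let $\nu$ be a match of $\beta_0$ in a database $D$. Factorising the walks for the atoms (i) extends $\nu$ to $U=T_0\cup\operatorname{im}\mu$.

Cut each walk of the match $\mu$ at all its visits to $U$. Consider a piece from $u$ to $v$ along which the run goes from $p$ to $q$.

- If the piece uses an edge of a special track, it is exactly one factor $w_j$, since inner vertices have in-degree and out-degree one. The corresponding walk in $D$ has its label in $[w_j]\subseteq L_{pq}$.
- Otherwise $u,v\in T_0$, and $u\xrightarrow{L_{pq}}v$ is an atom of type (ii).

In both cases $D$ has an $L_{pq}$-walk from $\nu(u)$ to $\nu(v)$. Concatenating these walks shows that $\nu\circ\mu$ is a match of $\gamma$, proving the claim.

*Step 2: sliding.* Let $B$ consist of the main vertices of $\xi$ together with $g(T_0)$, so $|B|\le3N$. Put $(b,p)\preceq(c,q)$ if $\xi$ has an $L_{pq}$-walk from $b$ to $c$. By (1), this is a preorder.

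Every vertex of $\xi$ outside $B$ has exactly one outgoing edge, and following such edges leads to $B$. For $y\in V(G)$, let $h(y)$ be the first vertex of $B$ reached from $g(y)$ in this way, with $h(y)=g(y)$ if $g(y)\in B$. In particular, $h=g$ on $T_0$.

For each atom $s\xrightarrow{L_{pq}}t$ of type (ii), fix a witnessing walk $v_0,\dots,v_\ell$ in $\zeta$ and a run $p=r_0,\dots,r_\ell=q$. Let $0=i_0<\dots<i_m=\ell$ be the positions of the main vertices, and put $y_j=v_{i_j}$. Consecutive vertices $y_j$ are equal or adjacent in $G$.

Let $i'_j$ be the least $i\ge i_j$ with $g(v_i)\in B$. It exists because $g(t)\in B$. Between positions $i_j$ and $i'_j$, the image of the walk has no choice of edge. Therefore $g(v_{i'_j})=h(y_j)$.

Moreover, $0=i'_0\le\dots\le i'_m=\ell$. Setting $q_j=r_{i'_j}$, we obtain $q_0=p$, $q_m=q$ and
$$(h(y_0),q_0)\preceq(h(y_1),q_1)\preceq\dots\preceq(h(y_m),q_m).\tag{2}$$

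*Step 3: condensing.* The chain (2) meets at most $|B||Q|\le3N^2$ classes of $\sim$, each in an interval of indices. Mark the first and last index of each interval. Replace the atom $s\xrightarrow{L_{pq}}t$ by the atoms
$$y_j\xrightarrow{L_{q_jq_{j'}}}y_{j'}\qquad\text{for consecutive marked indices }j<j'.$$
(If $m=0$, the original atom is trivially true and disappears.) Declare such an atom flexible if $j$ and $j'$ lie in the same interval. Otherwise $j'=j+1$, and we declare it rigid.

Do this for all atoms of type (ii), and declare the atoms of type (i) rigid. We obtain a query $\beta$ on a set $T$ with $T_0\subseteq T\subseteq V(G)$. By (1), $\beta\sqsubseteq\beta_0\sqsubseteq\Gamma_2$. With $h_0=h|_T$, this is a scheme.

It is small, since there are at most $4N^4$ atoms of type (ii), each with at most $6N^2$ marked indices.

It is routable, with solution $(G,h)$. The ends of each rigid atom are equal or adjacent in $G$. The demand of a flexible atom is met by $y_j,\dots,y_{j'}$.

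Finally, the inclusion of $B$ in $\xi$ is a match of $\theta$. The atoms coming from $\preceq$ hold by definition, and by (2) they include the images of all atoms created in Step 3. The images of the atoms (i) hold, and outputs are respected, because $h=g$ on $T_0$. ∎

### 3.3 The algorithm

Let $\Theta$ be the union of the test queries of all small routable schemes. Then
$$\text{some $\mathcal C$-union lies between $\Gamma_1$ and $\Gamma_2$}\iff\Gamma_1\sqsubseteq\Theta.\tag{3}$$
If such a union exists, every expansion of $\Gamma_1$ satisfies one of its disjuncts, and hence satisfies $\Theta$ by Lemma 5. Conversely, if $\Gamma_1\sqsubseteq\Theta$, the finitely many queries $\alpha$ given by Lemma 4 form the required union.

Small schemes have descriptions of polynomial length. Enumerate all candidates, test $\beta\sqsubseteq\Gamma_2$ by Fact A, and test routability with the oracle. This constructs $\Theta$ in exponential space. Its size is exponential, and each disjunct has polynomially many atoms. So Fact A decides $\Gamma_1\sqsubseteq\Theta$ in exponential space.

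The forward direction of (3) did not use finiteness of the union. Thus, for every minor-closed class, a UCRPQ equivalent to an infinite union of CRPQs with graphs in $\mathcal C$ is equivalent to a finite one.

### 3.4 The converse reduction

Take a routing instance. We may assume that $h_0$ is injective: give each terminal a private copy of its site, belonging to the same sets $S$. Orient the required edges, and list the terminals as $\bar t$. Use a letter $e$ and one letter $a_d$ per demand.

- $\Gamma_1$ has variables $B$ and output $h_0(\bar t)$. It has an atom $h_0(s)\xrightarrow{e}h_0(t)$ for each required edge $st$, and atoms $b\xrightarrow{a_d}c$ for each demand $d=(s,t,S)$ and all $b,c\in S$.
- $\Gamma_2$ has variables $T$ and output $\bar t$. It has an atom $s\xrightarrow{e}t$ for each required edge, and an atom $s\xrightarrow{a_d^*}t$ for each demand $d=(s,t,S)$.

Given a solution in $\mathcal C$, put $e$-atoms on the required edges and $a_d$-atoms along a path for each demand $d$. This query lies between $\Gamma_1$ and $\Gamma_2$.

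Conversely, suppose a $\mathcal C$-union lies between them. One of its expansions $\zeta$ has a homomorphism $g$ to the unique expansion of $\Gamma_1$. The output vertices of $\zeta$ are distinct, so we identify them with $T$. Since $\zeta$ satisfies $\Gamma_2$, it contains the required edges and an $a_d^*$-walk for each demand, and $g$ maps that walk into $S$. Hence $G(\zeta)\in\mathcal C$, with the restriction of $g$, is a solution.

This proves Theorem 2. ∎

## 4. Solving the routing problem

A solution with at most $k$ vertices exists iff $|T|\le k$. This proves the upper bound in Theorem 1(1). For Theorem 3, it suffices to put each routing problem in ExpSpace.

We discard demands with equal ends. A *subdivision* of an instance is obtained by possibly adding terminals, with sites, and replacing each demand $(s,t,S)$ by a sequence of terminals $s=t_0,\dots,t_r=t$ with sites in $S$. Each consecutive pair becomes either a required edge or a demand $(t_i,t_{i+1},S)$. Every solution of a subdivision solves the original instance.

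### 4.1 Genus

The link between constrained drawings and equations with partial commutation is due to Schaefer, Sedgwick and Štefankovič [SSS]. Schrijver [Sch] uses graph groups in a related way. We prove the version we need.

Let $\Sigma$ be the closed orientable surface of genus $k$. We may assume $k<|T|^2$, since otherwise the complete graph on $T$ embeds in $\Sigma$.

For an instance $I$, let $H_I$ be the multigraph on $T$ with one edge for each required edge and each demand. Two distinct edges are *compatible* if both are demands and their sets of sites intersect. A drawing in general position is *good* if its edges are simple arcs and only compatible edges cross.

**Lemma 6.** $I$ has a solution embeddable in $\Sigma$ iff $H_{I'}$ has a good drawing in $\Sigma$ for some subdivision $I'$ with no new terminals and at most $|T|$ pieces per demand.

*Proof.* Given a good drawing, put a vertex at each crossing and assign it a site common to the two demands. Required edges are uncrossed, so this gives an embedded solution of $I'$, and hence of $I$.

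Conversely, take an embedded solution and a simple path for each demand. Cut these paths at the terminals, making each piece a demand of $I'$. Thicken the embedded graph into vertex discs and edge bands. Draw the edges of $H_{I'}$ along their paths:

- as parallel curves inside bands;
- as radii inside terminal discs;
- as chords in general position inside the other discs.

Crossings occur only in the disc of a non-terminal $v$, between demands whose sets both contain $h(v)$. ∎

Write $H=H_{I'}$ and orient its edges. Let $\mathbb G$ be the graph group with a generator $a_e$ for each edge, in which generators of compatible edges commute. An ordering of the edges at a terminal $t$ defines a word $w_t$: write $a_e$ for each outgoing edge and $a_e^{-1}$ for each incoming edge.

**Lemma 7.** $H$ has a good drawing in $\Sigma$ iff, for some choice of orderings, the equation
$$\prod_{t\in T}z_tw_tz_t^{-1}\ \prod_{j=1}^k x_jy_jx_j^{-1}y_j^{-1}=1\tag{4}$$
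in the unknowns $z_t,x_j,y_j$ has a solution in $\mathbb G$.

*Proof.* Remove a small open disc around each terminal. The remaining surface is obtained from a polygon with boundary
$$\prod_t z_tc_tz_t^{-1}\prod_jx_jy_jx_j^{-1}y_j^{-1}$$
by gluing equally named sides. The side $c_t$ becomes the circle around $t$.

Given a good drawing, put the sides in general position with respect to it. Along each side, record each crossing with an edge $e$ as $a_e^{\pm1}$, according to its sign. With the appropriate global sign convention, each $c_t$ reads a word $w_t$.

Now shrink the polygon's boundary generically to a point off the drawing. The recorded word changes only by inserting or cancelling inverse pairs, and by swapping adjacent letters when the curve passes a crossing. Those letters commute. So the words on the sides solve (4).

Conversely, write words representing a solution along the sides, and write $w_t$ along $c_t$. The whole boundary word can be transformed into the empty word by inserting or cancelling inverse pairs and swapping adjacent letters of compatible edges. Perform these steps on successive concentric circles inside the polygon, and trace the letters. This gives curves labelled by edges of $H$, which cross only when their labels are compatible.

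Glue the sides. The curves labelled $e$ form a compact one-dimensional manifold. It has exactly two boundary points, one on the circle of each end of $e$, so it contains an arc joining them. Keep these arcs, discard the closed curves, and extend the arcs radially to the terminals. The drawing is good. ∎

Enumerate the subdivisions and orderings, and apply Fact C to the polynomial-size equation (4). This proves Theorem 3(a).

### 4.2 Bounded width

A *$k$-graph* is a graph in which some vertices carry distinct labels from $\{0,\dots,k\}$. It is *elementary* if all vertices are labelled. Consider two operations: forgetting a label, and gluing two $k$-graphs by identifying equally labelled vertices.

It is standard that the graphs of tree-width at most $k$ are exactly those built from elementary $k$-graphs by these operations. For path-width, one requires that one argument of each gluing be elementary. For (b) we may assume $k\le|T|$, since otherwise the complete graph on $T$ lies in the class.

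Decorate each vertex with a site, and name some vertices by distinct terminals, consistently with $h_0$. Allow a gluing only if identified vertices have the same decoration and no terminal name ends up on two vertices. The *profile* of a decorated $k$-graph records:

- the labels in use and the decorations of their vertices;
- the terminals present and the edges between them;
- for each demand $(s,t,S)$, which pairs of labelled or named vertices are connected within $h^{-1}(S)$.

A profile has polynomial length and determines whether the graph is a solution. Glued graphs share only labelled vertices. Hence the profiles of the arguments determine whether an operation is allowed, and the profile of its result. Saturation computes all attainable profiles in exponential time. This proves (b).

For (c), the class has tree-width at most some constant $k$ and is defined by finitely many excluded minors [RS]. It is therefore definable in monadic second-order logic. By Courcelle's recognisability theorem [Cou], there is a finite-index congruence on $k$-graphs, for the two operations, that determines membership in the class. Add the congruence class to the profile and saturate as before.

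### 4.3 Deleting vertices

Let $\mathcal C$ be one of the preceding classes. If $a\ge|T|$, the answer is yes. Otherwise, suppose $(G,h)$ is a solution with $G-X\in\mathcal C$ and $|X|\le a$.

Fix a simple path for each demand. Make terminals of the vertices of $X$ and of their neighbours along these paths. Turn the path edges incident with $X$ into required edges, and the maximal subpaths avoiding $X$ into demands.

The result is a polynomial-size subdivision $I'$ in which no demand has an end in $X$. Deleting $X$ and its incident required edges gives an instance $I'-X$, which $G-X$ solves.

Conversely, for any such pair $(I',X)$, take a solution of $I'-X$ in $\mathcal C$ and add back $X$ with its required edges. This solves the original instance. So it suffices to enumerate the pairs $(I',X)$ and call the algorithm for $\mathcal C$. This proves (d). ∎

## 5. A single CRPQ with $k$ variables

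We prove the upper bound in Theorem 1(2). Put $\Gamma_1=\Gamma_2=\Gamma$, and enlarge $N$ so that $N\ge k$. We classify words by their factorisations, an idea also used in [FMR]. The additional task is to represent arbitrarily many parallel atoms compactly.

Let $\varphi$ be a morphism from $A^*$ to a finite monoid such that only $\varepsilon$ maps to $1$. Define
$$\varphi^{[r]}(w)=\{(\varphi(w_0),\dots,\varphi(w_r)):w=w_0\cdots w_r\}.$$
The set $\varphi^{[r]}(uv)$ consists of the tuples
$$(m_0,\dots,m_{j-1},\,m_jm'_j,\,m'_{j+1},\dots,m'_r)$$
where $0\le j\le r$, $(m_0,\dots,m_j,1,\dots,1)\in\varphi^{[r]}(u)$ and $(1,\dots,1,m'_j,\dots,m'_r)\in\varphi^{[r]}(v)$. So $\varphi^{[r]}$ is a morphism onto a finite monoid, and again only $\varepsilon$ maps to the identity.

Put $\sigma=\tau^{[N]}$, and let $M$ be its image. Then $|M|$ is at most doubly exponential. We can compute $M$, its multiplication, and a shortest word for each element in doubly exponential time.

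**Lemma 8.** Let $\zeta$ be an expansion of any CRPQ. Build $\zeta'$ in the same way, replacing each chosen word by a word with the same $\sigma$-value. If $\zeta$ satisfies $\Gamma$, then so does $\zeta'$.

*Proof.* The same words are empty, so the main vertices agree. The variable images of a match cut each track of $\zeta$ into at most $N+1$ nonempty factors. The corresponding track of $\zeta'$ has a factorisation with the same $\tau$-values.

Move the variables to the corresponding cut points. Every walk of the match is a concatenation of whole factors. Replacing those factors preserves the $\tau$-value of its label, and hence acceptance. ∎

For vertices $u,v$ of a database $D$, put
$$Y_D(u,v)=\{\sigma(w):w\text{ labels a walk from }u\text{ to }v\}\subseteq M.$$

A *table* $F$ has at most $k$ variables, an output tuple, and a family $F_{xy}$ of subsets of $M$ for each ordered pair of variables, including $x=y$. A database $D$ *satisfies* $F$ if there is an assignment $\nu$, respecting outputs, such that each $Y_D(\nu x,\nu y)$ includes some member of $F_{xy}$ as a subset.

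**Lemma 9.** Every table is equivalent to a single CRPQ on the same variables.

*Proof.* Take an atom $x\xrightarrow{\sigma^{-1}(Z)}y$ for every $Z\subseteq M$ that meets all members of $F_{xy}$. If a set $Y$ includes a member of $F_{xy}$, it meets every such $Z$. If it includes none, then $Z=M\setminus Y$ is such a set, and $Y$ misses it. ∎

**Lemma 10.** If $\Gamma$ is equivalent to a CRPQ $\delta$ with at most $k$ variables, then it is equivalent to a table in which every family has at most $(N|M|)^{O(N)}$ members.

*Proof.* For each expansion $\xi$ of $\Gamma$, fix a match $\nu_\xi$ of $\delta$. Use the variables and output of $\delta$, and set
$$F_{xy}=\{Y_\xi(\nu_\xi x,\nu_\xi y):\xi\text{ an expansion of }\Gamma\}.$$

To count the possible sets $Y_\xi(u,v)$, cut the tracks of $\xi$ at $u$ and $v$. Replace each resulting path by one edge labelled with its $\sigma$-value. This gives an $M$-labelled multigraph with at most $N+2$ vertices and $N+2$ edges. With $u,v$ marked, it determines $Y_\xi(u,v)$. The size bound follows.

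Every expansion of $\Gamma$ satisfies $F$, so $\Gamma\sqsubseteq F$ by Lemma 9.

Conversely, let $D$ satisfy $F$ through $\nu$. For each atom $x\xrightarrow{L}y$ of $\delta$, there is a $\xi$ with
$$Y_\xi(\nu_\xi x,\nu_\xi y)\subseteq Y_D(\nu x,\nu y).$$
Hence there are a word $w\in L$ and a walk from $\nu x$ to $\nu y$ whose label $w'$ satisfies $\sigma(w')=\sigma(w)$.

The words $w$ define an expansion of $\delta$, which satisfies $\Gamma$. By Lemma 8, so does the database built from the words $w'$. That database maps homomorphically to $D$, so $D$ satisfies $\Gamma$. ∎

The algorithm enumerates the tables of this doubly exponential size and tests both containments. It never writes down the CRPQ of Lemma 9.

**Testing $F\sqsubseteq\Gamma$.** The table is the union, over all choices of sets $Y_{xy}\in F_{xy}$, of the queries
$$\bigwedge_{x,y}\ \bigwedge_{m\in Y_{xy}}x\xrightarrow{\sigma^{-1}(m)}y.$$
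By Lemma 8, such a query is contained in $\Gamma$ iff its expansion by the chosen shortest words satisfies $\Gamma$. This expansion has doubly exponential size. Query evaluation is in NP, so all choices can be checked in doubly exponential space.

**Testing $\Gamma\sqsubseteq F$.** Let $\xi$ be an expansion of a disjunct $\gamma$, with words $w_1,\dots,w_n$. Any assignment of the table's variables can be described by factorising each $w_i$ into $k+1$ factors, and sending each variable to a cut point or a variable of $\gamma$.

Form the multigraph whose edges are the factors, labelled by their $\sigma$-values, and contract the edges labelled $1$. This multigraph determines whether outputs are respected, and gives all sets $Y_\xi(\nu x,\nu y)$ by reachability. Thus, from the sets
$$\sigma^{[k]}(w_i)\subseteq M^{k+1},$$
we can decide in doubly exponential space whether $\xi$ satisfies $F$.

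To find a counterexample, guess $\gamma$, and guess each $w_i$ letter by letter with an accepting run. Store only the current NFA state and the $\sigma^{[k]}$-values. This takes doubly exponential space, and Savitch's theorem removes the nondeterminism.

This proves the upper bound in Theorem 1(2). ∎

## 6. The lower bounds

We adapt the reduction of [BRV] and [FM, §9]. Let $\mathcal C$ be minor-closed, with $K_2\in\mathcal C$ and $K_t\notin\mathcal C$ for some $t\ge4$.

Take an instance of Fact B over $A$. We may assume that all its languages are nonempty. With a fresh letter $\#$, define Boolean queries on disjoint variables:
$$\gamma_1=x\xrightarrow{K}y\ \wedge\ y\xrightarrow{\#}y,$$
$$\gamma_2=\bigwedge_j u\xrightarrow{L_j}v\ \wedge\ v\xrightarrow{A^*}z_1\ \wedge\bigwedge_{1\le i<j\le t}z_i\xrightarrow{\#}z_j.$$
Put $\Gamma=\gamma_1\wedge\gamma_2$.

**Suppose the containment holds.** An expansion of $\gamma_1$ is a path with a $\#$-loop at its end. The atoms with languages $L_j$ match in this path, and we can send all $z_i$ to its end. So $\Gamma$ is equivalent to $\gamma_1$, a single CRPQ with graph $K_2$.

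**Suppose it fails.** Choose an expansion $\xi_1$ of $\gamma_1$ whose path witnesses the failure, and any expansion $\xi_2$ of $\gamma_2$. Their disjoint union satisfies $\Gamma$.

If $\Gamma$ were equivalent to a $\mathcal C$-union, some expansion $\zeta$ of that union would map to $\xi_1\sqcup\xi_2$ and contain a match of $\gamma_2$. The image of this match is connected and cannot lie in $\xi_1$. So it lies in $\xi_2$, which has no $\#$-loop.

The variables $z_i$ therefore occupy $t$ distinct, pairwise adjacent vertices of $\zeta$. Each has at least three neighbours, so each is main. Hence $G(\zeta)$ contains $K_t$, contradicting $G(\zeta)\in\mathcal C$.

This proves the hardness statement of Theorem 3. Taking $\mathcal C$ to be the graphs with at most two vertices proves both lower bounds in Theorem 1. ∎

## 7. What is not proved

- The sliding step needs forward navigation, so Theorems 2 and 3 are not claimed for two-way queries. Theorem 1 is also proved only for one-way queries, the setting of [FMR].
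- Theorem 1(2) settles decidability, but leaves a gap between ExpSpace and 2ExpSpace.
- For an arbitrary minor-closed class, the sandwich problem is decidable exactly when routing is. I do not know whether routing is always decidable.
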